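\documentclass{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{RHP}[theorem]{Riemann-Hilbert Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\br}{\breve{\rho}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
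\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sol}{\mathrm{sol}}

\begin{document}

\title[A Short Proof of Soliton Resolution for DNLS]{A Short Proof of Soliton Resolution for the Derivative Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenkins, Liu, Perry and Sulem showed that a generic solution of the derivative nonlinear Schr\"odinger equation with data in $H^{2,2}(\R)$ is, in each space-time cone, the sum of a modulated multi-soliton, an explicit term of order $|t|^{-1/2}$, and an error $O(|t|^{-3/4})$. We give a short proof of this theorem under the same hypotheses. It uses no steepest descent contours, no $\overline\partial$-problem and no parabolic cylinder model. The radiation is approximated on the real line by applying the free Schr\"odinger group, for time $1/(16t)$, to the scalar function $\delta$ of Deift and Zhou. The solitons are then restored by partial fractions. We also obtain a single formula for the gauge factor at all velocities, which corrects the earlier formula near velocity zero.
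\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper contains a short proof of soliton resolution for the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS1}
iu_t+u_{xx}-i\eps(|u|^2u)_x=0,\qquad u(x,0)=u_0(x),\qquad \eps=\pm1 .
\end{equation}
The initial data are generic elements, of any size, of the space
\[
H^{2,2}(\R)=\{u : (1+x^2)u\in L^2(\R),\ u''\in L^2(\R)\}.
\]
The theorem is due to Jenkins, Liu, Perry and Sulem \cite{JLPS}. It describes the solution for large $|t|$ as a multi-soliton plus an explicit dispersive wave.

Formulas of this kind go back to Zakharov and Manakov \cite{ZM76} and Its \cite{Its81}, and were made rigorous by the nonlinear steepest descent method of Deift and Zhou \cite{DZ93,DZ03}. For DNLS, Kitaev and Vartanian \cite{KV97,KV99} treated smooth data with a small reflection coefficient, and Liu, Perry and Sulem \cite{LPS18} treated soliton-free data in $H^{2,2}$.

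The proof in \cite{JLPS}, surveyed in \cite{JLPS20}, uses the $\overline\partial$-method of Dieng, McLaughlin and Miller \cite{DM08,DMM19}, as extended to solitons by Borghese, Jenkins and McLaughlin \cite{BJM18}. It extends the jump matrix non-analytically into four sectors, solves a model problem on a cross by parabolic cylinder functions, glues this model to a soliton model through a small-norm Riemann-Hilbert problem, and finally solves a $\overline\partial$-problem. The real-variable method of Varzugin \cite{Var96} and Do \cite{Do11} replaces some of these steps by estimates for Cauchy projections, but it also ends with the model problem.

None of these steps is needed here. We estimate one linear problem on the real line, and our main tools are Plancherel's theorem, the Cauchy-Schwarz inequality, partial fractions and Euler's integral for the Gamma function.

\subsection{The Inverse Scattering Framework}

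The gauge transformation
\begin{equation}\label{gauge}
q(x)=\mathcal G(u)(x)=u(x)\exp\Big(i\eps\int_x^\infty|u(y)|^2\,dy\Big)
\end{equation}
turns \eqref{DNLS1} into
\begin{equation}\label{DNLS2}
iq_t+q_{xx}+i\eps q^2\overline q_x+\tfrac12|q|^4q=0,\qquad q(x,0)=q_0(x).
\end{equation}
Following Kaup and Newell \cite{KN78}, one integrates this equation by means of the spectral problem
\begin{equation}\label{LS}
\Psi_x=\begin{pmatrix}-i\lam-\frac{i\eps}{2}|q|^2&q\\ \eps\lam\overline q&i\lam+\frac{i\eps}2|q|^2\end{pmatrix}\Psi .
\end{equation}
Let $U_N$ be the set of $q\in H^{2,2}(\R)$ for which \eqref{LS} has no spectral singularities and exactly $N$ eigenvalues in $\C^+$, all simple. The union of these sets is open and dense \cite{JLPSa}. The scattering data of $q\in U_N$ are a reflection coefficient $\rho$, the distinct eigenvalues $\lam_1,\dots,\lam_N$, and norming constants $C_1,\dots,C_N$, with
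\begin{equation}\label{data}
\rho\in H^{2,2}(\R),\qquad 1-\eps\lam|\rho(\lam)|^2>0,\qquad \lam_k\in\C^+,\qquad C_k\neq0 .
\end{equation}
We put $\Lambda=\{\lam_k,\overline{\lam_k}:1\le k\le N\}$, $\sigma_3=\operatorname{diag}(1,-1)$, and
\[
E(\lam)=e^{-2ix\lam-4it\lam^2},\qquad \br(\lam)=-\eps\lam\overline{\rho(\lam)},\qquad F^*(\lam)=\overline{F(\overline\lam)} .
\]
We write $F_\pm$ for the boundary values of $F$ on $\R$ from $\C^\pm$, and $[F]=F_+-F_-$ for its jump.

\begin{RHP}\label{RHP}
Find an analytic function $\bN$ on $\C\setminus(\R\cup\Lambda)$, with determinant $1$ and of the form
\begin{equation}\label{form}
\bN=\begin{pmatrix}N_{11}&N_{12}\\ \eps\lam N_{12}^*&N_{11}^*\end{pmatrix},
\end{equation}
such that:
\begin{itemize}
\item[(i)] $\bN=\begin{psmallmatrix}1&0\\p&1\end{psmallmatrix}+O(1/\lam)$ at infinity, for some $p\in\C$.
\item[(ii)] Each row $(n_1,n_2)$ of $\bN$ has continuous boundary values on $\R$, and
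\begin{equation}\label{jump}
[n_1]=\br E^{-1}n_{2+},\qquad [n_2]=\rho E\,n_{1-}.
\end{equation}
\item[(iii)] The only singularities of each row in $\Lambda$ are simple poles of $n_1$ at the $\lam_k$ and of $n_2$ at the $\overline{\lam_k}$, and
\begin{equation}\label{res}
\Res_{\lam_k}n_1=\lam_kC_kE(\lam_k)^{-1}n_2(\lam_k),\qquad
\Res_{\overline{\lam_k}}n_2=\eps\overline{C_k}E(\overline{\lam_k})\,n_1(\overline{\lam_k}).
\end{equation}
\end{itemize}
\end{RHP}

This is \cite[Problem 1.2]{JLPS} written in components. The matrix functions of the form \eqref{form} with determinant $1$ are closed under products and inverses. We use the following result of inverse scattering theory.

\begin{theorem}[\cite{JLPSa}; see \cite{JLPS17} for both signs of $\eps$]\label{thm:IST}
Data satisfying \eqref{data} are the scattering data of a unique $q_0\in U_N$. For such data and all $x,t\in\R$, Problem~\ref{RHP} has a unique solution, and the solution of \eqref{DNLS2} is
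\begin{equation}\label{recon}
q(x,t)=\lim_{\lam\to\infty}2i\lam N_{12}(\lam;x,t).
\end{equation}
\end{theorem}

By the construction of $\bN$, the first column of $e^{-i\lam x}\bN_-$ is the solution of \eqref{LS} that is asymptotic to $(e^{-i\lam x},0)^T$ as $x\to+\infty$; see \cite[Section 4.1]{Liu17}. At $\lam=0$ the system \eqref{LS} is triangular and $N_{11}$ has no jump. Hence
\begin{equation}\label{mass}
\exp\Big(-i\eps\int_x^\infty|q(y,t)|^2\,dy\Big)=N_{11}(0;x,t)^{-2}.
\end{equation}
These facts concern one time $t$ at a time. We import no result on large-time behavior.

\subsection{Soliton Resolution}

Fix $v_1\le v_2$ and $x_1\le x_2$, and let
\[
\mathcal S=\{(x_0+vt,t): x_0\in[x_1,x_2],\ v\in[v_1,v_2],\ t\in\R\},\qquad I=[-v_2/4,-v_1/4].
\]
For $t\ne0$ put $\xi=-x/(4t)$, $\eta=\sgn t$ and $I^-=\{s\in\R:\eta s\le\eta\xi\}$. Integrals over $I^-$ run from left to right. Define
\begin{gather*}
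\kappa(s)=-\frac1{2\pi}\log\big(1-\eps s|\rho(s)|^2\big),\qquad \nu=\kappa(\xi),\\
\delta(\lam)=\exp\Big(i\int_{I^-}\frac{\kappa(s)}{s-\lam}\,ds\Big),\qquad
\delta_0=\exp\Big(-i\int_{I^-}\log|s-\xi|\,\kappa'(s)\,ds\Big),\\
B(\lam)=\prod_{\real\lam_j\in I^-\setminus I}\frac{\lam-\overline{\lam_j}}{\lam-\lam_j},\qquad T=B\delta .
\end{gather*}
Since $\kappa(s)/s$ is integrable, $\delta(0)$ is defined and has modulus $1$. The amplitude of the radiation is
\begin{equation}\label{A}
A=\frac{e^{3\pi i\eta/4}}{\sqrt{2\pi}}\,e^{\pi\nu/2}\,\Gamma(1+i\eta\nu)\,r_\xi,\qquad
r_\xi=\rho(\xi)\,\delta_0^2\,|8t|^{-i\eta\nu}e^{4it\xi^2}.
\end{equation}
Let $\DD_I$ be the scattering data with zero reflection coefficient and discrete part
\[
\big\{\big(\lam_k,\,C_kT(\lam_k)^{-2}\big):\real\lam_k\in I\big\}.
\]
Let $\bN^\sol$ and $q_\sol(x,t;\DD_I)$ be the corresponding solutions of Problem~\ref{RHP} and of \eqref{DNLS2}.

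\begin{theorem}\label{thm:q}
Let $q_0\in U_N$. As $|t|\to\infty$, uniformly for $(x,t)\in\mathcal S$,
\[
q(x,t)=q_\sol(x,t;\DD_I)+|t|^{-1/2}f(x,t)+O(|t|^{-3/4}),
\]
where
\[
f(x,t)=2^{-1/2}\Big(AB(\xi)^2N^\sol_{11}(\xi)^2+\eps\xi\,\overline{A}B(\xi)^{-2}N_{12}^\sol(\xi)^2\Big).
\]
If we take $I=\R$ instead, the same expansion holds uniformly for $x\in\R$.
\end{theorem}

\begin{remark}
The statement for cones is \cite[Theorem 1.5]{JLPS}. There $B(\xi)^2$ is written $e^{i\phi(\xi)}$, and $A$ is written
\[
A_{12}(\xi,\eta)=\frac{\sqrt{2\pi}\,e^{-\pi\nu/2}e^{i\pi\eta/4}}{s_\xi\,\Gamma(-i\eta\nu)},\qquad s_\xi=-\eps\xi\,\overline{r_\xi}.
\]
The two expressions agree because $r_\xi s_\xi=e^{-2\pi\nu}-1$, so that the reflection formula gives $r_\xi s_\xi\,\Gamma(-i\eta\nu)\Gamma(1+i\eta\nu)=-2\pi i\eta\,e^{-\pi\nu}$.
\end{remark}

For the original equation \eqref{DNLS1} we obtain the following. In the integral, the data $\DD_I$ are held fixed as $y$ varies.

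\begin{theorem}\label{thm:u}
Let $q_0=\mathcal G(u_0)\in U_N$. With the notation and the uniformity of Theorem~\ref{thm:q},
\begin{multline*}
u(x,t)=T(0)^{-2}\exp\Big(-i\eps\int_x^\infty|q_\sol(y,t;\DD_I)|^2\,dy\Big)\\
\times\Big(q_\sol+|t|^{-1/2}(f+ig\,q_\sol)\Big)+O(|t|^{-3/4}),
\end{multline*}
where $q_\sol=q_\sol(x,t;\DD_I)$ and
\[
g(x,t)=2^{1/2}\eps\real\Big(AB(\xi)^2N_{11}^\sol(\xi)\overline{N_{12}^\sol(\xi)}\Big).
\]
\end{theorem}

\begin{remark}
This is the formula of \cite[Theorem 1.6(i)]{JLPS}, with $T(0)^{-2}=e^{i\alpha_0}$. The factor $i$ in front of $g$ is missing from that statement, but is present in \cite[Proposition 4.2]{JLPS}. For $|\xi|\le M|t|^{-1/8}$, part (ii) of that theorem gives a different formula, with an extra factor $F$ and an extra term. Theorem~\ref{thm:u} shows that no modification occurs in this range, so it replaces part (ii).

The need for a correction can be seen directly. The left side of \eqref{mass} has modulus $1$. For $N=0$ and $t>0$, the small-$\xi$ formula of \cite[Proposition 4.2]{JLPS} assigns it the modulus $|F|+O(t^{-3/4})$, where
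\[
|F|=e^{-\pi\nu/2}\,\big|D_{i\nu}\big(e^{i\pi/4}|8t\xi^2|^{1/2}\big)\big|^{-2}
\]
and $D_{i\nu}$ is the parabolic cylinder function. Take $\xi=ct^{-1/2}$ with $c>0$ small and fixed. Since $D_0(p)=e^{-p^2/4}$ and $D_\mu(0)$ is real for real $\mu$, we get $\log|F|=-(\pi/2+O(c))\nu+O(\nu^2)$. This has exact order $t^{-1/2}$ if $\rho(0)\ne0$.
\end{remark}

Here is the plan of the paper. In Section~\ref{sec:free} we solve Problem~\ref{RHP} with the poles omitted, and prove an $L^2$ estimate that is uniform in $x$ and $t$. Section~\ref{sec:scalar} contains the main idea. Let $(a,b)$ be the first row of this solution, let $t>0$, let $\chi$ be the indicator function of $I^-$, and put $V=\exp(i\partial_\lam^2/16t)$. Then $\ta=V^{-1}a$ satisfies the exact equation
\[
[\ta]=(V^{-1}\br V)\,\chi\,(V^{-1}\rho V)\,\ta_- ,
\]
from which the oscillating factor $E$ has disappeared. As $t\to\infty$, $V$ tends to the identity and the equation becomes the scalar problem solved by $\delta$. One commutator estimate measures the error. The constant $A$ is found by evaluating $Vb$ at the point $\xi+it^{-1/2}$ in two ways. In Section~\ref{sec:large} we restore the poles and prove both theorems. Appendix~\ref{app} is needed only for Theorem~\ref{thm:u}.

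Several ingredients have well-known sources. The function $\delta$ and its local behavior come from \cite{DZ93,DZ03}. Lemma~\ref{lem:energy} is a quantitative form of Zhou's vanishing argument \cite{Zhou89}; related $L^2$ bounds appear in \cite{DZ03} and, for DNLS, in \cite{PS18}. Differentiating in $\lam$, as in Lemma~\ref{lem:diff}, is the device that Its \cite{Its81} applies to the model problem. Lemma~\ref{lem:fourier} is a form of the classical factorization of the Schr\"odinger group, and the closeness of $V$ to the identity is basic to the small-data theory of Hayashi and Naumkin \cite{HN98}. Adding solitons by a rational factor is the dressing method, used for asymptotics in \cite{DP11,CP14}, and $B$ is used as in \cite{DKKZ,BJM18,JLPS}. To our knowledge, the use of $V\delta$ as a global approximate solution and the resulting computation of $A$ are new.

\section{The Riemann-Hilbert problem without poles}\label{sec:free}

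In this section we construct the solution of \eqref{jump} without poles. Throughout the paper, implied constants may depend on the scattering data and on the cone, but not on $x$ or $t$.

Integration by parts shows that $\rho\in H^{2,2}$ implies $\lam\rho\in H^1$. Thus $\rho$, $\rho'$ and $\lam\rho$ lie in $L^2\cap L^\infty$, $\rho\in L^1$, and
\[
c_0:=\inf_\R\,(1+\rho\br)\in(0,1].
\]
Let $\CC g(z)=\frac1{2\pi i}\int_\R\frac{g(s)}{s-z}\,ds$, and let $\HH=\{\CC g:g\in L^2\}$. This is the space of functions that belong to the Hardy space of each half-plane. It is preserved by $F\mapsto F^*$, where $(F^*)_\pm=\overline{F_\mp}$, and by multiplication by bounded analytic functions on $\C\setminus\R$. If $F\in\HH$, then $F=\CC[F]$, and $F_+$ and $-F_-$ are the positive and negative frequency parts of $[F]$. We set $\|F\|=\|[F]\|_2$. For $F,G\in\HH$,
\begin{equation}\label{hardy}
\|F\|^2=\|F_+\|_2^2+\|F_-\|_2^2,\qquad |F(z)|\le\frac{\|F\|}{|\imag z|^{1/2}},\qquad \int_\R F_\pm G_\pm=0 .
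\end{equation}
If $g$ and $\lam g$ are in $L^2$, then
\begin{equation}\label{moment}
\lam\,\CC g=\CC(\lam g)-\frac1{2\pi i}\int_\R g .
\end{equation}
If $g\in H^1$, its Fourier transform is integrable. Hence $|\CC g|\lesssim\|g\|_{H^1}$, and $\CC g$ is continuous on each closed half-plane and vanishes at infinity.

\subsection{An energy estimate}

\begin{lemma}\label{lem:energy}
For $f,g\in L^2$ there are unique $\alpha,\beta\in\HH$ with
\begin{equation}\label{inhom}
[\alpha]=\br E^{-1}\beta_++f,\qquad[\beta]=\rho E\alpha_-+g .
\end{equation}
They satisfy $\|\alpha\|+\|\beta\|\lesssim\|f\|_2+\|g\|_2$.
\end{lemma}

\begin{proof}
We first prove the estimate. Replacing $\beta$ by $\beta-\CC g$ and $f$ by $f+\br E^{-1}(\CC g)_+$, we may assume $g=0$. Then $\lam\beta\in\C+\HH$ by \eqref{moment}. Since $|E|=1$ on $\R$, equations \eqref{inhom} give
\[
\alpha_+\overline{\alpha_-}-\eps\lam\beta_+\overline{\beta_-}=|\alpha_-|^2-\eps\lam|\beta_+|^2+f\,\overline{\alpha_-}.
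\]
The function $W=\CC(|\rho|^2)\in\HH$ is bounded, and $2\real W_+=|\rho|^2$. Multiply the last identity by $W_+$ and integrate. The left side gives zero by \eqref{hardy}, because $W\alpha$, $\alpha^*$, $W\lam\beta$ and $\beta^*$ are in $\HH$. Taking real parts and using $\|\rho\alpha_-\|_2=\|\beta\|$, we get
\begin{align*}
-2\real\int W_+f\,\overline{\alpha_-}&=\int|\rho|^2\big(|\alpha_-|^2-\eps\lam|\beta_+|^2\big)\\
&=\|\beta_-\|_2^2+\int(1+\rho\br)|\beta_+|^2\ \ge\ c_0\|\beta\|^2 .
\end{align*}
So $\|\beta\|^2\lesssim\|f\|_2\|\alpha\|$. The first equation in \eqref{inhom} gives $\|\alpha\|\lesssim\|\beta\|+\|f\|_2$, and the estimate follows.

The estimate holds uniformly when $\rho$ is replaced by $s\rho$, $0\le s\le1$. For $s=0$ the solution is $(\CC f,\CC g)$. The method of continuity now gives existence for $s=1$.
\end{proof}

Taking $f=0$ and $g=\rho E$, we obtain a unique solution $(a,b)$ of \eqref{jump} with $a-1,b\in\HH$. Put $b_1=-\frac1{2\pi i}\int\rho Ea_-$. By \eqref{moment} we have $\lam b-b_1=\CC(\lam\rho Ea_-)$, so
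\begin{equation}\label{apriori}
\|a-1\|+\|b\|+|b_1|+\|\lam b-b_1\|\lesssim1 .
\end{equation}
Conjugating \eqref{jump} shows that both rows of
\[
\bM=\begin{pmatrix}a&b\\ \eps\lam b^*&a^*\end{pmatrix}
\]
satisfy \eqref{jump}.

\subsection{Differentiation in the spectral parameter}

Write $D=-i\partial_\lam$. Since $E=e^{4it\xi^2-4it(\lam-\xi)^2}$, we have $DE=-8t(\lam-\xi)E$.

\begin{lemma}\label{lem:diff}
The matrix $\bM$ is continuous on each closed half-plane, has determinant $1$, and tends to $\begin{psmallmatrix}1&0\\ \eps\overline{b_1}&1\end{psmallmatrix}$ at infinity. Moreover $Db\in\HH$, and for $t\ne0$,
\begin{equation}\label{ode}
\Big\|\Big(\lam-\xi+\frac D{8t}+\eps|b_1|^2\Big)b-b_1a^*\Big\|\lesssim\frac1{|t|}.
\end{equation}
\end{lemma}

\begin{proof}
First fix $x$ and $t$. Put $R=\rho E$, $\tau F=F(\cdot+h)$ and $\Delta=(\tau-1)/h$. The pair $(\Delta a,\Delta b)$ solves \eqref{inhom} with
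\[
f=-\eps\big(\Delta\overline R\cdot\tau(\lam b_+)+\overline R\cdot\tau b_+\big),\qquad g=\Delta R\cdot\tau a_- .
\]
These stay bounded in $L^2$ as $h\to0$, because $R'\in L^2\cap L^\infty$ and $a_-,\lam b_+\in\C+L^2$. By Lemma~\ref{lem:energy}, $[a]$ and $[b]$ are in $H^1$. Since $\lam R\in H^1$, so is $[\lam b]=\lam Ra_-$. This gives the continuity of $\bM$ and its limit. The determinant has no jump, so it equals $1$ by Liouville's theorem.

Now differentiate \eqref{jump}. The row $\big(Da/8t,\,(\lam-\xi+D/8t)b\big)$ satisfies \eqref{inhom} with
\[
f=(D\br)E^{-1}b_+/8t,\qquad g=(D\rho)Ea_-/8t .
\]
Both are $O(1/|t|)$ in $L^2$ by \eqref{apriori}, since $|\br'b_+|\le|\rho||b_+|+|\rho'||\lam b_+|$. The row
\[
b_1(\eps\lam b^*,a^*)-\eps|b_1|^2(a,b)
\]
satisfies \eqref{inhom} with $f=g=0$. Both rows lie in $(0,b_1)+\HH\times\HH$. Apply Lemma~\ref{lem:energy} to their difference. The second component gives \eqref{ode}.
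\end{proof}

\section{Reduction to a scalar Riemann-Hilbert problem}\label{sec:scalar}

The aim of this section is the following description of the radiation.

\begin{proposition}\label{prop:M}
As $|t|\to\infty$, uniformly for $x\in\R$ and for $z$ in compact subsets of $\C\setminus\R$,
\begin{gather}
2ib_1=|2t|^{-1/2}A+O(|t|^{-3/4}),\label{b1}\\
a(z)=\delta(z)+O(|t|^{-3/4}),\qquad b(z)\delta(z)=\frac{b_1}{z-\xi}+O(|t|^{-1}).\label{ab}
\end{gather}
\end{proposition}

It suffices to treat $t>0$. Indeed, let $F^\sharp(\lam)=\overline{F(-\overline\lam)}$. Replacing $(\rho,\eps,x,t)$ by $(\rho^\sharp,-\eps,x,-t)$ replaces
\begin{equation}\label{reflect}
(a,b,\delta,\xi,b_1,A)\qquad\text{by}\qquad(a^\sharp,b^\sharp,\delta^\sharp,-\xi,-\overline{b_1},\overline A),
\end{equation}
and this preserves \eqref{b1} and \eqref{ab}. For the rest of the section $t\ge1$, and $\chi$ is the indicator function of $I^-=(-\infty,\xi]$.

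\subsection{The scalar problem}

The boundary values of $\delta$ are singular at $\xi$, so we need a class of functions with half a derivative. Call a function $f$ on $\R$ \emph{tame} if there is a constant $c$ with $|c|+\|f-c\|_2\lesssim1$, and
\[
\|f(\cdot+h)-f\|_2\lesssim h^{1/2}\qquad(0<h\le1).
\]
If $f$ depends on parameters, such as $x$ and $t$, then ``tame'' and ``bounded'' are understood uniformly in them. The following facts are immediate from the definition. Functions bounded in $H^1$ are tame. A product of bounded tame functions is tame. If $f\in L^2$ is tame, then so are $(\CC f)_\pm$; if $f$ is also bounded, then so is $\chi f$.

\begin{lemma}\label{lem:delta}
The functions $\delta$ and $\delta^{-1}=\delta^*$ are bounded, lie in $1+\HH$, and have tame boundary values. Also $[\delta]=\chi\rho\br\,\delta_-$, and
\begin{equation}\label{local}
\delta(z)=\delta_0(z-\xi)^{i\nu}+O(|z-\xi|^{1/2}),\qquad -\pi\le\arg(z-\xi)\le\pi .
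\end{equation}
\end{lemma}

\begin{proof}
We have $\kappa,\lam\kappa\in H^1$ and $\log\delta=-2\pi\CC(\chi\kappa)$. This gives the jump relation and the symmetry, and shows that $\log\delta_\pm$ are tame. The real part of $\log\delta$ is $\mp\pi$ times the Poisson integral of $\chi\kappa$, so it is bounded. The exponential is Lipschitz on vertical strips, which gives the remaining claims in the first sentence.

Integrating by parts in the definition of $\delta$, we get
\[
\log\delta(z)-\log\delta_0-i\nu\log(z-\xi)=-i\int_0^\infty\log\Big(1+\frac{z-\xi}y\Big)\kappa'(\xi-y)\,dy .
\]
By scaling, the logarithm in the integral has $L^2(dy)$ norm $O(|z-\xi|^{1/2})$, uniformly in $\arg(z-\xi)$. The Cauchy-Schwarz inequality and the same Lipschitz bound give \eqref{local}.
\end{proof}

\subsection{Conjugation by the free Schr\"odinger group}

Let $V=\exp(-iD^2/16t)$, that is,
\begin{equation}\label{kernel}
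Vf(\lam)=\gamma\int_\R e^{4it(\lam-s)^2}f(s)\,ds,\qquad\gamma=(4t/\pi)^{1/2}e^{-i\pi/4}.
\end{equation}
This Fourier multiplier fixes constants and is unitary on $L^2$ and $H^1$. It acts unitarily on $\HH$ by $V\CC g=\CC Vg$. From its symbol we read off that $\int g\,Vf=\int f\,Vg$ and
\begin{equation}\label{V}
\begin{gathered}
\lam Vf=V\Big(\lam+\frac D{8t}\Big)f,\qquad V(F^*)=(V^{-1}F)^*,\\
\|Vf-f\|_2\lesssim t^{-1}\|f''\|_2 .
\end{gathered}
\end{equation}
The next lemma removes the oscillating factor $E$.

\begin{lemma}\label{lem:fourier}
Let $f\in L^2$ and $F=\CC(EVf)$. Then $F_+=EV(\chi f)$, and for $\sigma>0$,
\[
(VF)(\xi+i\sigma)=\gamma e^{4it\xi^2}\int_0^\infty e^{-8t\sigma y}f(\xi-y)\,dy .
\]
\end{lemma}

\begin{proof}
By density we may take $f$ in the Schwartz class. Putting $s=\xi-y$ in \eqref{kernel} gives
\[
(EVf)(\lam)=\gamma e^{4it\xi^2}\int_\R e^{8it(\lam-\xi)y}\,e^{4ity^2}f(\xi-y)\,dy .
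\]
This is a Fourier integral in which $y$ labels the frequency $8ty$. The positive frequency part is the integral over $y>0$, which amounts to replacing $f$ by $\chi f$. The operator $V$ multiplies the integrand by $e^{-4ity^2}$. Both formulas follow.
\end{proof}

For a bounded function $r$, let $K_r=V^{-1}rV-r$. This operator is bounded on $L^2$, uniformly in $t$, and its adjoint is $K_{\overline r}$.

\begin{lemma}\label{lem:comm}
Let $r$ be $\rho$ or $\overline\rho$. Suppose either that $K=K_r$ and $f,g$ are tame, or that $K=K_{\lam r}$ and $f,g,\lam f,\lam g$ are tame. Then
\begin{equation}\label{strong}
\|Kf\|_2\lesssim t^{-1/2}.
\end{equation}
If moreover $g\in L^2$ and $\|F-f\|_2\lesssim t^{-1/4}$, then
\begin{equation}\label{weak}
\Big|\int g\,KF\Big|\lesssim t^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi=c+\varphi_0\in\C+H^1$ put $\|\varphi\|_*=|c|+\|\varphi_0\|_{H^1}$. This norm controls $\|\varphi\|_\infty$ and $\|\varphi'\|_2$, and is preserved by the powers $V^s$. Differentiating $V^{-s}rV^s$ in $s$ gives the first of the following identities, and \eqref{V} gives the second:
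\begin{align*}
K_r\varphi&=\frac1{16it}\int_0^1V^{-s}(r''+2r'\partial_\lam)V^s\varphi\,ds,\\
K_{\lam r}\varphi&=K_r(\lam\varphi)+\frac1{8t}V^{-1}rVD\varphi .
\end{align*}
Since $r\in H^2$, it follows that
\[
\|K_r\varphi\|_2\lesssim t^{-1}\|\varphi\|_*,\qquad \|K_{\lam r}\varphi\|_2\lesssim t^{-1}\big(\|\lam\varphi\|_*+\|\varphi\|_*\big).
\]

For $0<h\le1$ let $f_h=h^{-1}\int_0^hf(\cdot+s)\,ds$. Tameness gives $\|f-f_h\|_2\lesssim h^{1/2}$ and $\|f_h\|_*\lesssim h^{-1/2}$. If $\lam f$ is also tame, then $f\in L^2$, and the function
\[
\lam f_h-(\lam f)_h=-h^{-1}\int_0^hs\,f(\cdot+s)\,ds
\]
is bounded in $H^1$, its derivative being $f_h-f(\cdot+h)$. So $\|\lam f_h\|_*\lesssim h^{-1/2}$ as well. In both cases,
\[
\|Kf_h\|_2\lesssim t^{-1}h^{-1/2}.
\]
Taking $h=1/t$ proves \eqref{strong}. Now take $h=t^{-1/2}$, and apply \eqref{strong} to the adjoint $K^\dagger$ and to $\overline g$. This gives
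\[
\Big|\int g\,KF\Big|\le\|g\|_2\|Kf_h\|_2+\|K^\dagger\overline g\|_2\|F-f_h\|_2\lesssim t^{-3/4}.\qedhere
\]
\end{proof}

\subsection{The approximate solution}

Put
\[
\ta=V^{-1}a,\qquad w=V^{-1}(\rho a_-),\qquad J=[\ta]-\chi\rho\br\,\ta_- .
\]
Thus $J$ measures the failure of $\ta$ to satisfy the jump relation of $\delta$. By \eqref{jump} and Lemma~\ref{lem:fourier},
\begin{equation}\label{system}
b=\CC(EVw),\qquad[a]=\br\,V(\chi w),\qquad w=\rho\ta_-+K_\rho\ta_- .
\end{equation}

\begin{lemma}\label{lem:approx}
We have
\begin{equation}\label{approx}
\|\ta-\delta\|+\|w-\rho\delta_-\|_2\lesssim t^{-1/2}.
\end{equation}
If $g$ and $\lam g$ are tame and $\lam g$ is bounded, then
\begin{equation}\label{J}
\Big|\int gJ\Big|\lesssim t^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:delta} and~\ref{lem:fourier}, the pair
\[
\alpha=a-V\delta,\qquad \beta=b-\CC\big(EV(\rho\delta_-)\big)
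\]
satisfies
\[
[\alpha]-\br E^{-1}\beta_+=VK_{\br}(\chi\rho\delta_-),\qquad[\beta]-\rho E\alpha_-=EVK_\rho\delta_- .
\]
The functions $\delta_-$, $\chi\rho\delta_-$ and $\chi\lam\rho\delta_-$ are tame. Hence both right sides are $O(t^{-1/2})$ in $L^2$, by \eqref{strong}. Since $\|\alpha\|=\|\ta-\delta\|$ and $\|\beta\|=\|w-\rho\delta_-\|_2$, Lemma~\ref{lem:energy} gives \eqref{approx}.

By \eqref{system}, $J=K_{\br}(\chi w)+\chi\br K_\rho\ta_-$. We apply \eqref{weak} to each term, as \eqref{approx} allows. For the first term take $f=\chi\rho\delta_-$ and the test function $g$. For the second take $f=\delta_-$ and the test function $\chi\br g=-\eps\chi\overline\rho\cdot\lam g$, which is tame and in $L^2$. This proves \eqref{J}.
\end{proof}

\subsection{Matching near the stationary phase point}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
Let $t^{-1/2}\le\sigma\le1$ and $z_\sigma=\xi+i\sigma$. We compute $(Vb)(z_\sigma)$ in two ways.

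First, \eqref{local} and $\rho'\in L^2$ give
\[
(\rho\delta_-)(\xi-y)=\rho(\xi)\delta_0e^{\pi\nu}y^{i\nu}+O(y^{1/2}),\qquad y>0 .
\]
Apply Lemma~\ref{lem:fourier} to $b=\CC(EVw)$. By \eqref{approx} and the Cauchy-Schwarz inequality, replacing $w$ by $\rho\delta_-$ costs $O((t\sigma)^{-1/2})$. The term $O(y^{1/2})$ contributes $O(t^{1/2}(t\sigma)^{-3/2})$, which is no larger. Euler's integral then gives
\begin{equation}\label{first}
(Vb)(z_\sigma)=\gamma e^{4it\xi^2}\rho(\xi)\delta_0e^{\pi\nu}\,\frac{\Gamma(1+i\nu)}{(8t\sigma)^{1+i\nu}}+O\big((t\sigma)^{-1/2}\big).
\end{equation}
In particular $|(Vb)(z_\sigma)|\lesssim t^{-1/2}\sigma^{-1}$.

Second, apply $V$ to the function in \eqref{ode}. By \eqref{V},
\[
\big\|(\lam-\xi+\eps|b_1|^2)Vb-b_1\ta^*\big\|\lesssim t^{-1}.
\]
By \eqref{approx}, $\|\ta^*-\delta^{-1}\|\lesssim t^{-1/2}$. The pointwise bound in \eqref{hardy} therefore gives
\begin{equation}\label{second}
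(i\sigma+\eps|b_1|^2)(Vb)(z_\sigma)=b_1\Big(\delta(z_\sigma)^{-1}+O\big((t\sigma)^{-1/2}\big)\Big)+O(t^{-1}\sigma^{-1/2}).
\end{equation}

Take $\sigma=1$. Since $|b_1|\lesssim1$, the left side of \eqref{second} is $O(t^{-1/2})$. Hence $|b_1|\lesssim t^{-1/2}$ for large $t$. Now take $\sigma=t^{-1/2}$. Then $(Vb)(z_\sigma)=O(1)$, and \eqref{second} becomes
\[
b_1=i\sigma\,\delta(z_\sigma)\,(Vb)(z_\sigma)+O(t^{-3/4}).
\]
By \eqref{local}, $\delta(z_\sigma)=\delta_0e^{-\pi\nu/2}\sigma^{i\nu}+O(t^{-1/4})$. When we insert this and \eqref{first}, the powers of $\sigma$ cancel:
\[
2ib_1=-\frac\gamma{4t}\,e^{\pi\nu/2}\,\Gamma(1+i\nu)\,r_\xi+O(t^{-3/4}).
\]
Since $-\gamma/4t=(4\pi t)^{-1/2}e^{3\pi i/4}$, this is \eqref{b1}.

Now let $z$ lie in a compact subset of $\C\setminus\R$. The function $\ta/\delta-1\in\HH$ has jump $J/\delta_+$. So \eqref{J}, with $g=1/((\lam-z)\delta_+)$, gives $\ta(z)=\delta(z)+O(t^{-3/4})$. By \eqref{V},
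\[
a(z)-\ta(z)=\frac1{2\pi i}\int[\ta]\;(V-1)\frac1{\lam-z}=O(t^{-1}).
\]
This proves the first part of \eqref{ab}. Finally, $b(z)$ and $b'(z)$ are $O(1)$ and $|b_1|^2\lesssim t^{-1}$. Thus \eqref{ode} gives $(z-\xi)b(z)=b_1a^*(z)+O(t^{-1})$. As $a^*(z)=\delta(z)^{-1}+O(t^{-3/4})$, the second part follows.
\end{proof}

\section{Large-time behavior of DNLS solutions}\label{sec:large}

We now restore the poles; $t$ may have either sign. The matrices $\bN$ and $\bM$ satisfy the same jump relation, so $\bN\bM^{-1}$ is rational. We compare it with the rational matrix
\[
\bQ=\bN^\sol B^{\sigma_3}.
\]
Since $B^*=B^{-1}$, both matrices have the form \eqref{form} and determinant $1$. This alone bounds them uniformly in $x$ and $t$.

\begin{lemma}\label{lem:rational}
Let $(s_1,s_2)$ be rational, with at most simple poles, all in $\Lambda$, and with limit $(1,0)$ at infinity. If $s_1s_1^*-\eps\lam s_2s_2^*=1$, then its residues are bounded by a constant that depends only on $\Lambda$.
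\end{lemma}

\begin{proof}
On the real segment $1\le-\eps\lam\le2$, the identity gives $|s_1|,|s_2|\le1$. The supremum over this segment is a norm on the finite-dimensional space spanned by $1$ and the functions $(\lam-p)^{-1}$, $p\in\Lambda$. All norms on that space are equivalent.
\end{proof}

The lemma applies to the first rows of $\bN\bM^{-1}$, $\bN^\sol$ and $\bQ$. These matrices and their inverses are therefore $O(1)$ on compact sets that avoid their possible poles. In addition,
\begin{equation}\label{Qbound}
|q_\sol|+|Q_{11}(s)|+(1+|s|)|Q_{12}(s)|\lesssim1,\qquad s\in\R .
\end{equation}
Define
\[
\bA(\lam)=\begin{pmatrix}0&b_1\\ \eps\lam\overline{b_1}&0\end{pmatrix},\qquad X=(1,0)\,\bN\bM^{-1}\bQ^{-1},\qquad Y=(1,0)\,\bQ\bA\bQ^{-1}.
\]
The rows $X$ and $Y$ are rational, with poles only in $\Lambda$, and $X(\infty)=(1,0)$. Explicitly,
\begin{equation}\label{Y}
Y_1=\eps\lam\big(\overline{b_1}Q_{12}Q_{11}^*-b_1Q_{11}Q_{12}^*\big),\qquad Y_2=b_1Q_{11}^2-\eps\lam\overline{b_1}Q_{12}^2 .
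\end{equation}
In particular $Y$ is bounded at infinity, and $Y_2(\infty)=b_1$.

\begin{proposition}\label{prop:X}
Let $|t|\to\infty$ with $(x,t)\in\mathcal S$, or with $x$ arbitrary if $I=\R$. Uniformly for real $z$,
\begin{equation}\label{X}
X(z)=(1,0)-\frac{Y(z)-Y(\xi)}{z-\xi}+O\Big(\frac{|t|^{-3/4}}{1+|z|}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega$ be a union of small discs centered at the points of $\Lambda$, whose closures are disjoint and miss $\R$. If $F$ is meromorphic near $\overline\Omega$ with poles only in $\Lambda$, the sum of its principal parts is
\begin{equation}\label{P}
PF(z)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{F(\lam)}{z-\lam}\,d\lam,\qquad z\notin\overline\Omega .
\end{equation}
Let $n$ be the first row of $\bN$, and consider
\[
Z=n\,\delta^{-\sigma_3}\bQ^{-1}=(n_1/T,\ n_2T)\,(\bN^\sol)^{-1}.
\]
We claim that $Z$ has at most simple poles in $\Lambda$, with residues $O(e^{-c|t|})$ for some $c>0$.

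Suppose first that $\real\lam_k\in I$. Since $T^*=T^{-1}$, the row $(n_1/T,n_2T)$ satisfies \eqref{res} with $C_k$ replaced by $C_kT(\lam_k)^{-2}$. So do both rows of $\bN^\sol$. Each entry of $Z$ is the determinant of two such rows, and in such a determinant the residues cancel. Thus $Z$ is regular at $\lam_k$ and $\overline{\lam_k}$.

Suppose next that $\real\lam_k\notin I$. In the cone $\dist(\xi,I)=O(1/|t|)$, so $|\real\lam_k-\xi|$ is bounded below for large $|t|$. We have
\[
|E(\lam_k)|=|E(\overline{\lam_k})|^{-1}=e^{8t(\real\lam_k-\xi)\imag\lam_k}.
\]
The row $n=X\bQ\bM$ is $O(1)$ on $\partial\Omega$. By Cauchy's formula, the residues and values of $n$ that occur in \eqref{res} are $O(1)$. There are two cases.
\begin{itemize}
\item If $\real\lam_k\notin I^-$, then \eqref{res} shows that the two residues are exponentially small. In this case $T^{\pm1}$ are analytic and bounded near $\lam_k$ and $\overline{\lam_k}$.
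\item If $\real\lam_k\in I^-$, then \eqref{res} shows that $n_2(\lam_k)$ and $n_1(\overline{\lam_k})$ are exponentially small. In this case $B$ has a simple pole at $\lam_k$ and a simple zero at $\overline{\lam_k}$.
\end{itemize}
In either case $(n_1/T,n_2T)$ has at most simple poles at these two points, with exponentially small residues. Since $(\bN^\sol)^{-1}$ is analytic and $O(1)$ there, the claim follows.

Now write $Z=X(\Id+\bR)$, where $\bR=\bQ\bM\delta^{-\sigma_3}\bQ^{-1}-\Id$. On compact subsets of $\C\setminus(\R\cup\Lambda)$, Proposition~\ref{prop:M} gives
\[
\bR=\frac{\bQ\bA\bQ^{-1}}{\lam-\xi}+O(|t|^{-3/4})=O(|t|^{-1/2}).
\]
By partial fractions,
\begin{equation}\label{PX}
X-(1,0)=PX=PZ-P(X\bR).
\end{equation}
We already know that $X=O(1)$ on such sets. Using \eqref{P} with discs of half the radius, we conclude from \eqref{PX} that $X=(1,0)+O(|t|^{-1/2})$ on $\partial\Omega$. Hence
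\[
X\bR=\frac{Y}{\lam-\xi}+O(|t|^{-3/4})\qquad\text{on }\partial\Omega .
\]
The rational function $(Y-Y(\xi))/(\lam-\xi)$ vanishes at infinity and has poles only in $\Lambda$, so it equals $P\big(Y/(\lam-\xi)\big)$. A second use of \eqref{PX} and \eqref{P} gives \eqref{X}.
\end{proof}

\subsection{The solution \texorpdfstring{$q$}{q}}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
The first row of $\bN$ is $X\bQ\bM$. So \eqref{recon} gives
\[
q=q_\sol+2ib_1+\lim_{z\to\infty}2izX_2(z).
\]
By \eqref{X}, the limit is $2iY_2(\xi)-2ib_1+O(|t|^{-3/4})$. Using \eqref{Y}, we obtain
\[
q=q_\sol+2ib_1\,Q_{11}(\xi)^2+\eps\xi\,\overline{2ib_1}\,Q_{12}(\xi)^2+O(|t|^{-3/4}).
\]
Here $Q_{11}=N^\sol_{11}B$ and $Q_{12}=N^\sol_{12}B^{-1}$. The theorem now follows from \eqref{b1} and \eqref{Qbound}.
\end{proof}

\subsection{The solution \texorpdfstring{$u$}{u}}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
By \eqref{gauge} and \eqref{mass}, $u=q\,N_{11}(0)^{-2}$. The matrices $\bQ(0)$ and $\bM_-(0)$ are upper triangular, so
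\[
N_{11}(0)=X_1(0)\,N_{11}^\sol(0)\,B(0)\,a(0).
\]
By \eqref{X}, \eqref{Y} and \eqref{b1},
\begin{align*}
X_1(0)&=1+2i\eps\imag\Big(b_1Q_{11}(\xi)\overline{Q_{12}(\xi)}\Big)+O(|t|^{-3/4})\\
&=1-\tfrac i2|t|^{-1/2}g+O(|t|^{-3/4}).
\end{align*}
Lemma~\ref{lem:zero} below gives $a(0)=\delta(0)+O(|t|^{-3/4})$. Applying \eqref{mass} to $\bN^\sol$, we find
\begin{multline*}
N_{11}(0)^{-2}=T(0)^{-2}\exp\Big(-i\eps\int_x^\infty|q_\sol(y,t;\DD_I)|^2dy\Big)\\
\times\Big(1+i|t|^{-1/2}g+O(|t|^{-3/4})\Big).
\end{multline*}
Multiply this by the expansion of Theorem~\ref{thm:q}. Since $q_\sol$, $f$ and $g$ are $O(1)$ by \eqref{Qbound}, the result follows.
\end{proof}

\appendix

\section{The Pole-Free Solution at the Origin}\label{app}

The jumps of $a$ and $\delta$ both contain a factor $\lam$. Because of this, the first estimate in \eqref{ab} remains true at $z=0$, wherever $\xi$ lies.

\begin{lemma}\label{lem:zero}
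As $|t|\to\infty$, we have $a(0)=\delta(0)+O(|t|^{-3/4})$ uniformly for $x\in\R$.
\end{lemma}

\begin{proof}
By \eqref{reflect} we may assume $t\ge1$. Suppose that $F\in1+\HH$ has jump $\lam\varphi$ with $\varphi\in L^2$. Let $\lam\to0$ along the imaginary axis in \eqref{moment}. By \eqref{hardy} the left side tends to zero, and therefore
\begin{equation}\label{origin}
F(0)=1+\frac1{2\pi i}\int\varphi,\qquad \lam\,\CC\varphi=F-F(0).
\end{equation}
We will show that both $a(0)$ and $\delta(0)$ equal $1-m+O(t^{-3/4})$, where
\[
m=\frac\eps{2\pi i}\int\chi|\rho|^2\,\ta_- .
\]

For $F=a$ we have $\varphi=-\eps\overline\rho\,V(\chi w)$, by \eqref{system}. Again by \eqref{system},
\[
\int\overline\rho\,V(\chi w)=\int\chi|\rho|^2\ta_-+\int\chi\overline\rho\,K_\rho\ta_-+\int\chi w\,(V-1)\overline\rho .
\]
The second term on the right is $O(t^{-3/4})$ by \eqref{weak} and \eqref{approx}. The third is $O(t^{-1})$ by \eqref{V}. So $a(0)=1-m+O(t^{-3/4})$.

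For $F=\delta^{-1}$ we have $\varphi=\eps\chi|\rho|^2/\delta_+$, which is tame. Let $G=\CC\varphi$. Then $G_+$ is tame, and $\lam G_+=\delta_+^{-1}-\delta(0)^{-1}$ is bounded and tame. By \eqref{hardy}, the jump of $(\ta-1)G$ has integral zero. Since $[\ta]=J-\eps\lam\chi|\rho|^2\ta_-$, this means that
\[
\int\varphi=\int\big([\ta]G_++\ta_-\varphi\big)=\int JG_++\frac{2\pi i\,m}{\delta(0)} .
\]
By \eqref{origin} and \eqref{J}, we get $\delta(0)^{-1}-1=m/\delta(0)+O(t^{-3/4})$. Hence $\delta(0)=1-m+O(t^{-3/4})$.
\end{proof}

\end{document}
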